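\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\BigO}{\mathcal{O}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\ft}{\mathfrak t}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
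\newtheorem{remark}[theorem]{Remark}
\newtheorem{asm}{Assumption}
\renewcommand{\theasm}{\Roman{asm}}

\numberwithin{equation}{section}

\begin{document}

\title[Resolvent asymptotics for the damped wave equation]{Resolvent asymptotics for the damped wave equation with unbounded damping}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the resolvent norm of the generator of the one-dimensional wave equation with unbounded damping as $\Re\la\to-\infty$, uniformly in $\Im\la$. For the dampings $|x|^p$, $p\ge2$, we determine it up to a factor $1+o(1)$. For finitely smooth dampings of polynomial to super-exponential growth, we find its reciprocal up to a remainder of optimal order. In the latter class, the resolvent norm diverges uniformly if and only if the damping is sub-exponential in at least one direction.
\end{abstract}

\maketitle

\section{Introduction}

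The subject of this paper is the wave equation
\begin{equation}\label{DWE}
\partial_t^2u+2a(x)\partial_tu=(\partial_x^2-q(x))u,\qquad t>0,\quad x\in\R,
\end{equation}
where $a,q\ge0$ and $a(x)\to\infty$ as $|x|\to\infty$. Such a damping can create the essential spectrum $(-\infty,0]$, see \cite{FST}, and make the decay of the energy polynomial, see \cite{AGRS}. As a first order system, \eqref{DWE} has the generator
\[
G=\begin{pmatrix}0&I\\ \partial_x^2-q&-2a\end{pmatrix},\qquad
\Dom(G)=\{(u,v)\in\cW\times\cD:\ u''-qu-2av\in L^2(\R)\}
\]
in $\cH=\cW\times L^2(\R)$. Here $\cW$ is the completion of $C_0^\infty(\R)$ in the norm $(\|u'\|^2+\|q^{1/2}u\|^2)^{1/2}$ and $\cD=H^1(\R)\cap\Dom(a^{1/2})\cap\Dom(q^{1/2})$. The operator $G$ is m-dissipative, see \cite{FST} and \cite[Thm.~4.2]{Ger}. Its pseudospectra are the sublevel sets of
\[
\varrho(\la):=\|(G-\la)^{-1}\|^{-1},
\]
where $\varrho=0$ on the spectrum. This is the best rate that a pseudomode can have. Since $G$ commutes with complex conjugation, we always write
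\[
\la=-\alpha+\ii\beta,\qquad\alpha,\beta>0.
\]

Arifoski and Siegl \cite[Thm.~3.1]{AS} bounded $\varrho$ from above along certain curves with $\alpha\to\infty$. They used WKB pseudomodes, as was done for Schr\"odinger operators in \cite{Dav,KS}. For $a=x^{2m}$ and $q=0$, they obtained $\varrho(\la)=\BigO(\alpha^{-N})$ for all $N$, provided that $\beta\ge\alpha^{-1/(2m)+\epsilon}$. They also suggested that the dependence of the rates and curves on the regularity and growth of the coefficients is not an artefact of the method \cite[Rem.~3.2]{AS}. Deciding this requires lower bounds on $\varrho$. As far as we know, these have been available only near the imaginary axis. Arnal \cite{Arn} proved that $\varrho\approx1$ at high frequencies in vertical strips. He also found the asymptotics of the inverse of the pencil \eqref{T.def} along curves adjacent to that axis, in terms of the generalised Airy operators analysed in \cite{ArS}.

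Our aim is to find the asymptotics of $\varrho(\la)$ as $\alpha\to\infty$ with no restriction on $\beta$. For powers the answer is complete.

\begin{theorem}\label{thm:intro}
Let $q=0$ and $a(x)=|x|^p$ with $p\ge2$. Let $b=\alpha^{1/p}$ and $\alpha\to\infty$.
\begin{enumerate}[\upshape(i)]
\item If $\beta b\to\infty$, then
\begin{equation}\label{mono}
\|(G-\la)^{-1}\|=(1+o(1))\Big(\frac{\pi|\la|b}{p\alpha\beta}\Big)^{\frac12}\,
\frac{\exp\big(2\Im\int_0^b\sqrt{-\la^2-2\la x^p}\dd x\big)}{\big|1-e^{-2\ii(\Theta(\la)-\Theta(\la_*))}\big|}.
\end{equation}
Here $\Theta(\la)=-\ii\la(-\la/2)^{1/p}\int_0^1\sqrt{1-t^p}\dd t$, and $\la_*$ is an eigenvalue of $G$ in the open second quadrant that minimizes $|\Theta(\la)-\Theta(\la_*)|$.
\item If $\beta b=\BigO(1)$, then $\|(G-\la)^{-1}\|=(1+o(1))\,b\,F_p(\beta b)$. Here $F_p(t)$ is the norm of $(\partial_s+tV_p)^{-1}$ in $L^2(\R)$ and
\[
V_p(s)=1-y^{-p}\quad\text{for}\quad|s|=\int_{2^{-1/p}}^y\frac{x^p\dd x}{\sqrt{2x^p-1}}.
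\]
\item We have $\inf_\beta\|(G-\la)^{-1}\|=(c_p+o(1))\alpha^{1/p}$ with $c_p=\inf F_p>0$. Moreover, $\varrho(\la)=\BigO(\alpha^{-N})$ for all $N$ if and only if
\[
\max\{\beta\alpha^{1/p},\log(1/\beta)\}/\log\alpha\to\infty.
\]
\end{enumerate}
\end{theorem}

Thus the factor $\alpha^\epsilon$ in the condition of \cite{AS} is replaced by a sharp logarithmic threshold. Along rays, the resolvent grows at least like $\exp(c|\la|^{1+1/p})$, see Remark~\ref{rem:ray}.

Our main result, Theorem~\ref{thm:main}, concerns dampings $a\in C^{n+1}(\R)$, not necessarily even, with $|a'|/a\approx|x|^{\nu_\pm}$ at $\pm\infty$, and potentials no stronger than $a$. It states that
\[
\varrho(\la)=(1+o(1))\mu(\la)+\BigO(\kappa_++\kappa_-)
\]
uniformly in $\beta$. The term $\mu$ is explicit and $\kappa_\pm$ are the WKB remainders. As a consequence, the minimum of the resolvent norm on the line $\Re\la=-\alpha$ is comparable to the larger of the two values of $a/|a'|$ on $\{a=\alpha\}$. In particular, uniform divergence fails for exponential dampings.

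For the wider class considered in \cite{AS}, which includes logarithmic dampings and strong potentials, we do not obtain an explicit leading term. There we reduce $\varrho$ to a $2\times2$ matrix and prove that the order of the remainder cannot be improved, see Theorem~\ref{thm:gen}. This confirms that regularity limits the rates.

As in \cite{AS}, we work with the pencil
\begin{equation}\label{T.def}
T(\la)=-\partial_x^2+q+2\la a+\la^2.
\end{equation}
We impose Dirichlet conditions at the two points where $a=\alpha$. The imaginary part of the potential then has a fixed sign on each of the three resulting intervals, so energy estimates apply and only a correction of rank two is left. Reductions of this type are classical, see \cite{SZ}, and were used for semiclassical resolvent estimates in \cite{Red,BM}. The Liouville--Green and Langer approximations are also standard, see \cite{Olv}. Close to the negative real axis the reduction breaks down. There a wave is reflected at the point where $a=\alpha/2$, and $G$ is modelled by a transport operator along the reflected ray.

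Section~\ref{sec:gen} contains the reduction, Section~\ref{sec:main} the main theorem, and Section~\ref{sec:mono} the proof of Theorem~\ref{thm:intro}.

\subsection{Notations}
Asymptotic statements refer to an arbitrary sequence of $\la$ with $\alpha\to\infty$, so we may pass to subsequences in proofs. The positive constants $c$, $C$, and those implicit in $\ls$, $\gs$, $\approx$ and $\BigO$, depend only on the coefficients and on the constants in the hypotheses. We write $\|\cdot\|$ for $L^2$-norms and operator norms, and $\|\cdot\|_J$ for the norm of $L^2(J)$. Complex powers are principal.

\section{Reduction to a matrix}\label{sec:gen}

The equation $T(\la)u=0$ reads
\begin{equation}\label{ode}
u''+\zeta u=0,\qquad\zeta:=-\la^2-2\la a-q=|\la|^2-q-2\la(a-\alpha).
\end{equation}
Its solutions obey the flux identity
\begin{equation}\label{flux}
(\Im(u'\bar u))'=-\Im\zeta\,|u|^2,\qquad\Im\zeta=2\beta(\alpha-a).
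\end{equation}
On $\cD$ we use the bilinear form and the norm
\[
\ft(u,\phi):=\int(u'\phi'-\zeta u\phi),\qquad\|u\|_\la:=\|Du\|,
\]
where $Du:=(u',\omega u)^t$ and $\omega:=(q+|\la|^2)^{1/2}$. For a linear functional $F$, let $\|F\|_*:=\sup|F(\phi)|/\|\phi\|_\la$. If this is finite, then
\begin{equation}\label{F.rep}
F(\phi)=\int(F_1\phi'+F_2\omega\phi),\qquad\|F_1\|^2+\|F_2\|^2=\|F\|_*^2.
\end{equation}

We regard $T=T(\la)$ as the map $u\mapsto\ft(u,\cdot)$ from $\cD$ to its dual. The form $\Re(\la^{-1/2}\ft(u,\bar u))$ is coercive on $\cD$ up to a multiple of $\|u\|^2$, and $\cD$ is compactly embedded in $L^2(\R)$. Hence $T$ is bijective whenever it is injective, and the same holds after Dirichlet conditions are imposed at finitely many points. By $\|T^{-1}\|$ we always mean the norm from $\|\cdot\|_*$ to $\|\cdot\|_\la$, so that
\begin{equation}\label{T.inf}
\|T^{-1}\|^{-1}=\inf_{u\ne0}\|Tu\|_*/\|u\|_\la.
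\end{equation}

\subsection{The main result for general coefficients}

\begin{asm}\label{asm:1}
Let $n\in\N$, let $a,q\in C^{n+1}(\R)$ be non-negative and let $a(x)\to\infty$ as $|x|\to\infty$. For some $\nu_\pm\ge-1$, put $L(x):=|x|^{-\nu_\pm}$ for $\pm x>0$ and suppose that
\begin{enumerate}[(a)]
\item $xa'(x)>0$ for large $|x|$;
\item $|a^{(j)}|\ls aL^{-j}$ for large $|x|$ and $1\le j\le n+1$;
\item $a'(y)/a'(x)\to1$ whenever $|x|\to\infty$ and $y-x=o(L(x))$.
\end{enumerate}
\end{asm}

Condition (c) holds if $|a''|\ls|a'|/L$. For large $\alpha$, let $b_-<0<b_+$ be the two solutions of $a(x)=\alpha$, and set
\begin{equation}\label{par}
\begin{gathered}
\ell_\pm:=L(b_\pm),\qquad w_\pm:=\Big(\frac{|\la|}{\beta|a'(b_\pm)|}\Big)^{\frac12},\qquad\tau_\pm:=\frac{\ell_\pm^2}{w_\pm^2},\\
h_\pm:=\frac1{|\la|\ell_\pm},\qquad\kappa_\pm:=\alpha h_\pm^{n+1}.
\end{gathered}
\end{equation}
Throughout this section we assume that, for $|x-b_\pm|\le\ell_\pm/2$ and $1\le j\le n+1$,
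\begin{equation}\label{cond}
h_\pm\to0,\qquad q(x)=o(|\la|^2),\qquad|q^{(j)}(x)|\ls\alpha|\la|\ell_\pm^{-j}.
\end{equation}
Up to minor changes, these are the hypotheses of \cite[Thm.~3.1]{AS}, imposed at both ends of the line.

Let $\gamma_\pm\in\cD$ solve \eqref{ode} on $\R\setminus\{b_-,b_+\}$ with $\gamma_\pm(b_\pm)=1$ and $\gamma_\pm(b_\mp)=0$. These functions exist and are unique if $\tau_\pm\to\infty$, see Lemma~\ref{lem:T0}. Define the symmetric matrix $\cM$ by
\[
\cM_{ij}:=\frac{\ft(\gamma_i,\gamma_j)}{2|\la|(\pi w_iw_j)^{1/2}}
=\frac{\gamma_i'(b_j-0)-\gamma_i'(b_j+0)}{2|\la|(\pi w_iw_j)^{1/2}},\qquad i,j\in\{+,-\}.
\]
Subscripts $\min$ and $\max$ refer to the two signs.

\begin{theorem}\label{thm:gen}
Let Assumption~\ref{asm:1} and \eqref{cond} hold.
\begin{enumerate}[\upshape(i)]
\item For either sign, $\varrho(\la)\ls\ell_\pm^{-1}e^{-c\tau_\pm}+\kappa_\pm$.
\item If $\tau_{\min}/(1+|\log(w_+/w_-)|)\to\infty$, then
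\[
\|(G-\la)^{-1}\|=(1+o(1))\|\cM^{-1}\|.
\]
\item Let $\tau_{\min}/\log(1/h_{\min})\to\infty$. Then there is a damping $\tilde a$ which satisfies Assumption~\ref{asm:1} with the same $n$ and $\nu_\pm$, and for which $\tilde a/a\to1$ and $\tilde a'/a'\to1$ at infinity, such that along a subsequence $\tilde a(b_\pm)=\alpha$ and the corresponding generator obeys
\[
\|(\tilde G-\la)^{-1}\|\approx1/\kappa_{\min}.
\]
\end{enumerate}
\end{theorem}

Part (i) is a version of \cite[Thm.~3.1]{AS} and uses essentially the same pseudomode. The remainder stated there is at least of order $|\la|\kappa_+$, although the factor $|\la|$ can be saved in that proof as well. The new statements are (ii) and (iii). By (iii), no construction can improve on $\kappa_{\min}$ under these hypotheses.

\subsection{Strategy and technical lemmas}

We first pass from $G$ to $T$ and recall the WKB tools. Then we bound the decoupled problem and describe $\gamma_\pm$.

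\begin{lemma}\label{lem:GT}
The operator $G-\la$ is invertible if and only if $T$ is, and then
\[
\big|\,|\la|\,\|(G-\la)^{-1}\|-\|T^{-1}\|\,\big|\le1.
\]
\end{lemma}

\begin{proof}
The equation $(G-\la)(u,v)=(f_1,f_2)$ is equivalent to
\[
\la(u,v)=(v,\la v)-(f_1,0),\qquad Tv=F,\qquad F(\phi):=\int(f_1'\phi'+qf_1\phi-\la f_2\phi).
\]
The maps $\phi\mapsto(\phi,\pm\la\phi)$ are isometries from $(\cD,\|\cdot\|_\la)$ into $\cH$. Therefore $\|(v,\la v)\|_\cH=\|v\|_\la$, and $(f_1,f_2)\mapsto F$ maps the unit ball of $\cH$ onto $\{\|F\|_*\le1\}$.
\end{proof}

Where $\zeta\notin(-\infty,0]$, put $k:=\sqrt\zeta$ and $\eps:=\frac12k^{-1/2}(k^{-1/2})''$. Then
\begin{equation}\label{k.eps}
\Im k=\frac{\beta(\alpha-a)}{\Re k},\qquad|\eps|\ls\frac{|\zeta''|}{|\zeta|^{3/2}}+\frac{|\zeta'|^2}{|\zeta|^{5/2}}.
\end{equation}
The amplitudes $z_\pm$ of a solution $u$ of \eqref{ode} are defined by
\begin{equation}\label{z.def}
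u=k^{-\frac12}(z_++z_-),\qquad u'=\ii k^{\frac12}(z_+-z_-)-\frac{k'}{2k}u.
\end{equation}

\begin{lemma}\label{lem:LG}
If $\Im k$ does not change sign between $y$ and $x$, and $E=\big|\int_y^x|\eps|\big|$, then
\[
\sum_\pm\big|z_\pm(x)-z_\pm(y)e^{\pm\ii\int_y^xk}\big|\le(e^{2E}-1)\big(|z_+(y)|+|z_-(y)|\big)e^{|\int_y^x\Im k|}.
\]
\end{lemma}

\begin{proof}
Equation \eqref{ode} is equivalent to $z_\pm'=\pm\ii kz_\pm\pm\ii\eps(z_++z_-)$. Apply Duhamel's formula, divide by $e^{|\int_y^x\Im k|}$ and use Gronwall's inequality.
\end{proof}

We write the higher order WKB approximation as
\[
m_0:=-\ii k,\quad r_j:=m_j'+m_j^2+\zeta,\quad m_{j+1}:=m_j-\frac{r_j}{2m_0},\quad g(x):=\exp\int_{b_+}^xm_n.
\]
Thus $m_1=-\ii k-k'/(2k)$ and $g''+\zeta g=r_ng$.

\begin{lemma}\label{lem:Ric}
Suppose that at some point $|\zeta^{(j)}|\ls\theta|\zeta|d^{-j}$ for $1\le j\le n+1$, where $\theta\ls1$ and $|k|d\gs1$. Then at this point
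\[
|k'/k|\ls\theta/d,\qquad|\eps|+|m_n-m_1|\ls\theta/(|k|d^2),\qquad|r_n|\ls\theta|k|^2(|k|d)^{-n-1}.
\]
\end{lemma}

\begin{proof}
We have $|k^{(j)}|\ls\theta|k|d^{-j}$ for $j\ge1$, $r_0=-\ii k'$ and
\[
r_{j+1}=(m_{j+1}-m_j)'+(m_{j+1}-m_j)(m_{j+1}+m_j-2m_0).
\]
Induction on $j$ gives $|r_j^{(i)}|\ls\theta|k|^2(|k|d)^{-j-1}d^{-i}$ for $i+j\le n$.
\end{proof}

From now on we omit the subscript $+$ from $b_+$, $\gamma_+$ and the quantities \eqref{par}. The statements at $b_-$ follow by the reflection $x\mapsto-x$. Let $I:=[b-\delta,b+\delta]$ with $\delta:=c_0\ell$. We fix $c_0<1/2$ so small that $a'\approx a'(b)$, $|a-\alpha|\le\alpha/30$ and $|\zeta/|\la|^2-1|\le1/10$ on $I$. By \eqref{k.eps} and Lemma~\ref{lem:Ric} with $\theta=\alpha/|\la|$ and $d=\ell$, we have $\int_I|\eps|=o(1)$ and, on $I$,
\begin{equation}\label{local}
\frac{\Im k(x)}{b-x}\approx\frac1{w^2},\qquad|r_n|\ls|\la|\kappa,\qquad g(x)=(1+o(1))\Big(\frac{k(b)}{k(x)}\Big)^{\frac12}e^{-\ii\int_b^xk}.
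\end{equation}
For $x-b=o(\ell)$, we have more precisely $k=(1+o(1))|\la|$ and $\Im k=(1+o(1))(b-x)/w^2$. Since $a'(b)\ls\alpha/\ell$, we also have $\tau\ls\alpha\ell$, and therefore
\begin{equation}\label{sizes}
\alpha w\gs\tau^{1/2},\qquad|\la|/\beta\ls\alpha w\tau^{-1/2},\qquad\kappa\ell\le h^n.
\end{equation}
Fix $\xi\in C_0^\infty(I)$ with $0\le\xi\le1$, $|\xi'|\ls1/\ell$ and $\xi=1$ for $|x-b|\le\delta/2$. We shall use
\begin{equation}\label{comm}
\ft(\xi u,\phi)=\ft(u,\xi\phi)+\int\xi'(u\phi'-u'\phi).
\end{equation}
Let $T_0$ be defined as $T$, but on $\cD_0:=\{u\in\cD:u(b_\pm)=0\}$.

\begin{lemma}\label{lem:T0}
If $\tau_\pm\to\infty$, then $T_0$ is invertible and $\|T_0^{-1}\|\ls|\la|w_{\max}$.
\end{lemma}

\begin{proof}
Let $T_0u=F$ and $Q:=\|F\|_*\|u\|_\la$. Both $\bar u$ and $\sgn(a-\alpha)\bar u$ belong to $\cD_0$. Testing with the second one and taking imaginary parts, we get
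\begin{equation}\label{en1}
2\beta\int|a-\alpha||u|^2\le Q.
\end{equation}
Testing with $\bar u$, taking real parts and using \eqref{en1} and \eqref{sizes}, we get
\begin{equation}\label{en2}
\|u\|_\la^2\le2|\la|^2\|u\|^2+(1+\alpha/\beta)Q\ls|\la|^2\|u\|^2+|\la|wQ.
\end{equation}
Let $\Omega$ be the set where $|x-b_\pm|\ge w_\pm$ for both signs. On $\Omega$ we have $|a-\alpha|\gs\min_\pm|a'(b_\pm)|w_\pm=|\la|/(\beta w_{\max})$. So \eqref{en1} gives $|\la|^2\|u\|_\Omega^2\ls|\la|w_{\max}Q$.

The complement of $\Omega$ consists of four intervals. We treat $(b,b+w)$; the other three are handled in the same way. With $F$ as in \eqref{F.rep} and $f:=u'-F_1$, we have
\[
u'=f+F_1,\qquad f'=-\zeta u-\omega F_2\qquad\text{on }J:=(b,b+4w).
\]
Since $\int_J|\Im k|\ls1$, Lemma~\ref{lem:LG} shows that the transfer matrices of the homogeneous system on $J$ are bounded in the norm $|\la||u|+|f|$. Hence
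\[
|\la||u(x)|\ls|\la||u(y)|+|f(y)|+|\la|w^{1/2}\|F\|_*,\qquad x,y\in J.
\]
Let $J':=(b+2w,b+3w)$. Take a cut-off $\chi$ supported in $(b+w,b+4w)$, equal to $1$ on $J'$, with $|\chi'|\ls1/w\ls|\la|$. Testing with $\chi^2\bar u$ gives $\|u'\|_{J'}\ls|\la|\|u\|_\Omega+\|F\|_*$. We square the last display and integrate it over $x\in(b,b+w)$ and $y\in J'$. This yields
\[
|\la|^2\|u\|^2_{(b,b+w)}\ls|\la|^2\|u\|_\Omega^2+|\la|^2w^2\|F\|_*^2.
\]
Now \eqref{en2} becomes $\|u\|_\la^2\ls|\la|w_{\max}\|F\|_*\|u\|_\la+|\la|^2w_{\max}^2\|F\|_*^2$, which proves the claim.
\end{proof}

Consequently $\gamma=\xi-T_0^{-1}\ft(\xi,\cdot)$ is well defined, and $\ft(\gamma_\pm,\phi)=0$ for $\phi\in\cD_0$.

\begin{lemma}\label{lem:gamma}
Under the hypothesis of Theorem~\ref{thm:gen}(ii), we have $|\gamma|+|\gamma'|/|\la|\ls e^{-c(x-b)^2/w^2}$ on $I$. For $|x-b|\le\delta/2$, the amplitudes of $\gamma$ satisfy
\begin{equation}\label{gamma.z}
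z_-(x)=(1+o(1))k(b)^{\frac12}e^{-\ii\int_b^xk},\qquad z_+=o(z_-).
\end{equation}
Furthermore,
\begin{gather}
\|\xi\gamma\|_\la^2=(2\sqrt\pi+o(1))|\la|^2w,\qquad\|(1-\xi)\gamma\|_\la^2=o(|\la|^2w),\label{gamma.norm}\\
|\cM_{++}|\ls e^{-c\tau}/w+\kappa,\qquad|\cM_{+-}|\ls e^{-c\tau}/w.\label{M.est}
\end{gather}
\end{lemma}

\begin{proof}
Integrating \eqref{flux} over $(b_-,b-\delta)$ and over $(b+\delta,\infty)$, we find $\Im(\gamma'\bar\gamma)\le0$ at both ends of $I$. On $I$, $k$ is close to $|\la|$ and $k'/k=o(|\la|)$. So \eqref{z.def} forces $|z_+|\ls|z_-|$ at these two points. We apply Lemma~\ref{lem:LG} from each of them towards $b$, which is the direction in which $z_-$ grows and $z_+$ decays. Since $\tau\to\infty$ and $\gamma(b)=1$, this gives \eqref{gamma.z} and the pointwise bound. For $x-b=\BigO(w)$, both $|\gamma|^2$ and $|\gamma'/\la|^2$ equal $(1+o(1))e^{-(x-b)^2/w^2}$. The first part of \eqref{gamma.norm} follows by dominated convergence.

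Next, $(1-\xi)\gamma\in\cD_0$. For $\phi\in\cD$ with $\phi(b)=0$, \eqref{comm} gives
\[
|\ft(\xi\gamma,\phi)|=\Big|\int\xi'(\gamma\phi'-\gamma'\phi)\Big|\ls\ell^{-1/2}e^{-c\tau}\|\phi\|_\la.
\]
For $\phi\in\cD_0$ the left side is $|\ft((1-\xi)\gamma,\phi)|$. Lemma~\ref{lem:T0} therefore yields
\[
\|(1-\xi)\gamma\|_\la\ls|\la|w_{\max}\ell^{-1/2}e^{-c\tau}=o(|\la|w^{1/2}).
\]
For $\phi=\gamma_-$ the left side is $|\ft(\gamma_+,\gamma_-)|$, which gives the bound on $\cM_{+-}$.

Finally, $(\gamma'g-\gamma g')'=-r_n\gamma g$ away from $b_\pm$. So for $b_-\le y_1<b<y_2$,
\begin{equation}\label{wr}
\ft(\gamma,\gamma)=(\gamma'g-\gamma g')(y_1)-(\gamma'g-\gamma g')(y_2)-\int_{y_1}^{y_2}r_n\gamma g,
\end{equation}
provided that $g$ is defined on $[y_1,y_2]$. With $[y_1,y_2]=I$ and \eqref{local}, we obtain $|\ft(\gamma,\gamma)|\ls|\la|(e^{-c\tau}+\kappa w)$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:gen}}

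\begin{proof}[Proof of Theorem~\ref{thm:gen}]
(i) By \eqref{comm} and \eqref{local}, $\|T(\xi g)\|_*\ls\|\xi'g\|+\kappa\|\xi g\|$. Moreover, $|g(b\pm x)|\ls e^{-c\tau}|g(b\pm y)|$ for $0\le y\le\delta/4$ and $\delta/2\le x\le\delta$. Hence
\begin{equation}\label{pm}
|\la|/\|T^{-1}\|\ls\ell^{-1}e^{-c\tau}+\kappa.
\end{equation}
This argument uses the coefficients only on $I$. In particular $\|T^{-1}\|\to\infty$, and Lemma~\ref{lem:GT} gives
\begin{equation}\label{rho.T}
\varrho(\la)=(1+o(1))|\la|/\|T^{-1}\|.
\end{equation}

(ii) The decomposition $\cD=\cD_0\dotplus\operatorname{span}\{\gamma_+,\gamma_-\}$ is $\ft$-orthogonal. Thus $T$ is invertible if and only if the matrix $M=(\ft(\gamma_i,\gamma_j))$ is, and then
\[
T^{-1}F=T_0^{-1}F+\sum_{i,j}(M^{-1})_{ij}F(\gamma_j)\gamma_i.
\]
By \eqref{gamma.norm}, the Gram matrix of the functions $(2\sqrt\pi|\la|^2w_\pm)^{-1/2}\gamma_\pm$ tends to the identity. Together with Lemma~\ref{lem:T0}, this gives
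\[
\|T^{-1}\|=(1+o(1))|\la|\,\|\cM^{-1}\|+\BigO(|\la|w_{\max}).
\]
By \eqref{M.est} and \eqref{sizes}, the column of $\cM$ belonging to $w_{\max}$ is $o(1/w_{\max})$. So the last term is negligible.

(iii) We have $w_{\max}/w_{\min}\ls1/h_{\min}$ and $\kappa_\pm w_\pm\gs h_\pm^{n+1}$ by \eqref{sizes}. Hence the hypothesis of (ii) holds, and the exponential terms in \eqref{M.est} are $o(\kappa_{\min})$. Pass to a subsequence along which the intervals $|x-b_\pm|\le\ell_\pm/2$ are pairwise disjoint. Fix a non-zero $0\le\chi\in C_0^\infty((1,2))$ and a constant $K>0$. For each $\la$ in the subsequence, add to $a$ the function
\[
e_\la(x):=K\kappa\,\chi\Big(\frac{x-b}w\Big)\cos2\vartheta(x),\qquad\vartheta(x):=\int_b^x\Re k,
\]
and its analogue at $b_-$. Call the result $\tilde a$. For $0\le j\le n+1$,
\[
|e_\la^{(j)}|\ls K\kappa|\la|^j=K\alpha\ell^{-j}h^{n+1-j}.
\]
In particular $e_\la=o(\alpha)$ and $|e_\la'|\ls K\ell^{-2}\le Ka'(b)/\tau$. After finitely many terms are dropped, $\tilde a$ satisfies Assumption~\ref{asm:1}, $\tilde a/a\to1$, $\tilde a'/a'\to1$ and $\tilde a(b_\pm)=\alpha$.

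On $I\setminus\{b\}$ we have $(\tilde\gamma'\gamma-\tilde\gamma\gamma')'=2\la e_\la\gamma\tilde\gamma$, so
\[
\tilde\ft(\tilde\gamma,\tilde\gamma)-\ft(\gamma,\gamma)=2\la\int e_\la\gamma\tilde\gamma+\BigO(|\la|e^{-c\tau}).
\]
Since $\int_I|\tilde k-k|\ls K\kappa w\to0$, \eqref{gamma.z} gives $\gamma\tilde\gamma=(1+o(1))e^{-2\ii\vartheta}e^{-(x-b)^2/w^2}$ on the support of $e_\la$. Now $2e^{-2\ii\vartheta}\cos2\vartheta=1+e^{-4\ii\vartheta}$. The oscillating term is negligible by an integration by parts, because $|\la|w\to\infty$. Hence the difference above equals
\[
\la\kappa w\Big(K\int\chi(t)e^{-t^2}\dd t+o(1)\Big).
\]
Since $|\ft(\gamma,\gamma)|\ls|\la|\kappa w$, a large fixed $K$ gives $|\tilde\cM_{\pm\pm}|\approx\kappa_\pm$. As $\tilde\cM_{+-}=o(\kappa_{\min})$, the claim follows from (ii).
\end{proof}

\begin{remark}\label{rem:half}
Let $T_\pm$ be the analogue of $T$ on $\{\pm x>0\}$ with a Dirichlet or Neumann condition at $0$, and let $\varrho_\pm:=|\la|/\|T_\pm^{-1}\|$. The proofs above apply to $T_+$ with the single decoupling point $b$, since $\Im(\gamma'\bar\gamma)$ vanishes at $0$. Thus \eqref{pm} holds for $T_+$. If $\tau\to\infty$, then \eqref{gamma.z} and \eqref{wr} hold as well, and
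\begin{equation}\label{half}
\varrho_+=(1+o(1))\frac{|\ft(\gamma,\gamma)|}{2\sqrt\pi|\la|w}.
\end{equation}
\end{remark}

\subsection{Examples}

\begin{example}[Logarithmic damping]
Let $q=0$ and $a=\log|x|$ for large $|x|$. Then $\ell=b=e^\alpha$ and $\tau=\beta b/|\la|$. Part (i) gives $\|(G-\la)^{-1}\|\gs e^\alpha$ for all $\beta$. Along rays it gives $\varrho\ls\alpha^{-n}e^{-(n+1)\alpha}$, and this order is attained by a $C^{n+1}$ perturbation of $a$ as in (iii).
\end{example}

\begin{example}[Strong potentials]
Let $a=|x|^p$ and $q=|x|^r$ for large $|x|$, with $r\ge2p>0$. On the curves $\beta=b^s$ with $s>r-p$ from \cite[Ex.~3.9]{AS}, we have $\tau\approx b^{p+1}$. All parts of the theorem apply, with $\kappa\approx b^{p-(n+1)(s+1)}$.
\end{example}

\section{The leading term}\label{sec:main}

We now evaluate $\cM$, and we treat the region $\tau=\BigO(1)$, where Theorem~\ref{thm:gen}(ii) does not apply.

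\subsection{The main result}

\begin{asm}\label{asm:2}
Let Assumption~\ref{asm:1} hold and suppose that, for large $|x|$,
\[
|a'|\approx a/L,\qquad|q^{(j)}|\ls aL^{-j},\quad0\le j\le n+1.
\]
\end{asm}

This covers $|x|^p$ and $e^{|x|^p}$ for all $p>0$, with possibly different behaviour at the two ends. Let $x_0>0$ solve $a(x_0)=\alpha/2$. For $x\ge x_0$, put
\begin{equation}\label{model}
k_0:=\sqrt{\alpha(2a-\alpha)},\qquad s(x):=\int_{x_0}^x\frac a{k_0},\qquad V(\pm s(x)):=1-\frac\alpha{a(x)}.
\end{equation}
Since $k_0\le a$, this defines an even function $V:\R\to[-1,1)$. The model operator is
\[
A:=\partial_s+\beta V,\qquad\Dom(A)=H^1(\R).
\]
Let $\mu_+:=\|A^{-1}\|^{-1}$, and let $\mu_-$ be the same quantity for $a(-x)$.

\begin{theorem}\label{thm:main}
Let Assumption~\ref{asm:2} hold. Then, as $\alpha\to\infty$, uniformly in $\beta>0$,
\begin{equation}\label{main}
\|(G-\la)^{-1}\|^{-1}=(1+o(1))\mu(\la)+\BigO(\kappa_++\kappa_-),
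\end{equation}
where $\kappa_\pm=\alpha\,(|b_\pm|^{\nu_\pm}/|\la|)^{n+1}$ and
\[
\mu(\la):=\begin{cases}
\min\{\mu_+,\mu_-\},&\beta\le\alpha,\\[1mm]
\pi^{-\frac12}|a'(b_+)a'(b_-)|^{\frac14}\exp\big(-\int_{b_-}^{b_+}(\alpha-a)\big),&\beta>\alpha.
\end{cases}
\]
\end{theorem}

The behaviour of $\mu_\pm$ is given in Lemma~\ref{lem:A}. For even $a$, the second expression for $\mu$ is the one found in \cite{ArS} for the generalised Airy operator, in agreement with \cite{Arn}. The dividing line $\beta=\alpha$ plays no special role, because $\mu$ is much smaller than the remainder on every ray. For the same reason, Theorem~\ref{thm:gen}(iii), applied to an even $a$ on a ray, shows that $\BigO$ in \eqref{main} cannot be replaced by $o$.

\begin{corollary}\label{cor}
Under Assumption~\ref{asm:2},
\[
\inf_{\beta>0}\|(G+\alpha-\ii\beta)^{-1}\|\approx\max_\pm\frac{a(b_\pm)}{|a'(b_\pm)|},\qquad\alpha\to\infty.
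\]
In particular, the resolvent norm diverges as $\Re\la\to-\infty$, uniformly in $\Im\la$, if and only if $\min\{\nu_+,\nu_-\}<0$.
\end{corollary}

\subsection{Technical lemmas}

Assumption~\ref{asm:2} is in force in the rest of this section. We have $(\log a)'\approx1/L\ge1/x$ and $(\log L)'=-\nu_+/x$. For $\nu_+>0$, the latter is $o(1/L)$. Hence, for large $x\le y$,
\begin{equation}\label{L}
\Big(\frac{a(y)}{a(x)}\Big)^{-\frac14}\le\frac{L(y)}{L(x)}\le\Big(\frac{a(y)}{a(x)}\Big)^C,\qquad\alpha^{-\frac14}\ls\ell\le b\ls\alpha^C.
\end{equation}
It follows that \eqref{cond} holds for all $\beta$. Also $\tau\approx\ell\min\{\alpha,\beta\}$. For large $x$ we have $aL^{-2}\ls a'a^{1/4}$, so \eqref{k.eps} gives
\begin{equation}\label{eps.far}
\int_\Omega|\eps|\ls|\la|^{-2}\alpha^{5/4}=o(1)\quad\text{if $\Omega\subset[0,b]$ and $|\zeta|\gs|\la|^2$ on $\Omega$}.
\end{equation}

\begin{lemma}\label{lem:A}
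Let $\beta\le\alpha$ and $S:=2\beta\int_{x_0}^b(\alpha-a)/k_0$, so that $S\approx\beta\ell\approx\tau$. If $\tau=\BigO(1)$, then $\mu_+\approx\beta$. If $\tau\to\infty$, then
\[
\mu_+=(1+o(1))\Big(\frac{\beta a'(b)}{\pi\alpha}\Big)^{\frac12}e^{-S}.
\]
\end{lemma}

\begin{proof}
The function $\Phi(s):=\beta\int_0^sV$ is odd. The kernel of $A^{-1}$ is $e^{-\Phi(s)+\Phi(t)}$ for $t<s$, and zero otherwise. Since $V\ge1/2$ for $|s|\ge C\ell$,
\begin{equation}\label{Phi}
\Phi(s)-\Phi(t)\ge\beta(s-t)/2-C\tau,\qquad t<s.
\end{equation}
For bounded $\tau$, Young's inequality gives $\|A^{-1}\|\ls1/\beta$. Slowly varying test functions give $\|A^{-1}\|\ge1/\beta$.

Let $\tau\to\infty$. On $(0,\infty)$, $\Phi$ is convex, with minimum $-S/2$ at $s(b)\approx\ell$. Moreover $\Phi''=(1+o(1))\beta a'(b)/\alpha$ for $s-s(b)=o(\ell)$. The block $t<0<s$ of $A^{-1}$ has rank one, and by Laplace's method its norm is
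\[
\int_0^\infty e^{-2\Phi}=(1+o(1))\Big(\frac{\pi\alpha}{\beta a'(b)}\Big)^{\frac12}e^S\approx\ell\tau^{-\frac12}e^S.
\]
If $s$ and $t$ have the same sign, the kernel is at most $e^{S/2}e^{-\beta(s-t-C\ell)_+/2}$. These blocks have norm $\BigO(\ell e^{S/2})$, which is negligible.
\end{proof}

Let $u_\infty\ne0$ be a solution of \eqref{ode} which belongs to $\cD$ near $+\infty$. It is unique up to a factor, since two such solutions have an integrable, and hence zero, Wronskian.

\begin{lemma}\label{lem:right}
We have $\int_b^\infty(|\eps|+|m_n-m_1|)=o(1)$. The solution $u_\infty$ exists and can be normalized so that $z_-=(1+o(1))e^{-\ii\int_b^xk}$ and $z_+=o(z_-)$, uniformly on $[b,\infty)$. In the setting of Lemma~\ref{lem:gamma} or of \eqref{half}, and for $y_1\le b-\delta$ as in \eqref{wr},
\begin{equation}\label{wr2}
\ft(\gamma,\gamma)=(\gamma'g-\gamma g')(y_1)-\int_{y_1}^{b-\delta}r_n\gamma g+\BigO(|\la|\kappa w).
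\end{equation}
\end{lemma}

\begin{proof}
For $x\ge b$ put $v:=a(x)/\alpha$, so that ${\rm d}x\approx L\dd v/v$. We have $\Re\zeta>0$ and $|\zeta|\approx|\la|(|\la|+a)$. With \eqref{L}, this gives $|\la|\ls|k|\ls|\la|v^{1/2}$ and $|k|L\gs\alpha\ell v^{1/4}$. Lemma~\ref{lem:Ric} with $d=L$ and $\theta=|\la|a/|\zeta|$ yields
\[
\int_b^\infty(|\eps|+|m_n-m_1|)\ls\frac1{\alpha\ell}\int_1^\infty v^{-\frac54}\dd v=o(1),\qquad|r_n|\ls|\la|\kappa v^C.
\]
By \eqref{k.eps}, $|\Im k|\dd x\gs\tau(v-1)v^{-7/4}\dd v$. Therefore
\begin{equation}\label{decay}
\int_b^x|\Im k|\gs\tau(v-1)^2v^{-\frac74}.
\end{equation}
Take the solution with $z_+(y)=0$ and $z_-(y)=e^{-\ii\int_b^yk}$, apply Lemma~\ref{lem:LG} on $[b,y]$, and let $y\to\infty$ along a subsequence. The limit has the stated amplitudes, and it belongs to $\cD$ near $+\infty$ by \eqref{decay}. Now let $y_2\to\infty$ in \eqref{wr}. The boundary term disappears, and
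\[
\int_b^\infty|r_n\gamma g|\ls|\la|\kappa\ell\int_1^\infty v^Ce^{-c\tau(v-1)^2v^{-7/4}}\dd v\ls|\la|\kappa\ell\tau^{-\frac12}=|\la|\kappa w.
\]
The integral over $(b-\delta,b)$ was estimated in Lemma~\ref{lem:gamma}.
\end{proof}

The next lemma shows that, for small $\beta$, a wave is totally reflected near $x_0$. Let $u_0\ne0$ be a solution of \eqref{ode} with a Dirichlet or Neumann condition at $0$.

\begin{lemma}\label{lem:turn}
Let $\beta\le\alpha$ and $\tau\ls\log\alpha$. Let $\eta\to0$ with $\eta\gs(\log\alpha)^{-3}$ and $\tau\eta^{1/2}\to0$, and put $x_1:=x_0+\eta\ell$.
\begin{enumerate}[\upshape(a)]
\item On $[x_1,\infty)$ we have $k=k_0(1+\BigO(\alpha^{-1/2}))$ and $|k'/k|+|m_n-m_1|=o(|k|)$. Moreover, $\int_{x_1}^\infty(|\eps|+|m_n-m_1|)=o(1)$.
\item One can normalize $u_0$ by $|z_-(x_1)|=1$. Then $|z_+(x_1)|\to1$ and $\|Du_0\|^2_{(0,x_1)}\ls\alpha\ell\eta^{1/2}$.
\item If $u$ is a solution with $z_\pm(x_1)=\BigO(1)$, then the operator in $L^2(0,x_1)$ with kernel $|Du_0(\min\{x,y\})|\,|Du(\max\{x,y\})|$ has norm $\BigO(\alpha\ell\eta^{1/2})$.
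\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{L}, $\beta\ls\alpha^{1/4}\log\alpha$ and $h\ls\alpha^{-3/4}$. On the interval $J:=\{x>0:\alpha/4\le a\le\alpha\}$ we have $(\Re\zeta)'\approx\alpha^2/\ell$, and $\Re\zeta$ vanishes at a point $x_*=x_0+\BigO(\ell/\alpha)$. Let $\sigma:=\ell h^{2/3}=o(\eta\ell)$. Then $|\Im\zeta|\ls\alpha^2\tau h=o(\sigma^{-2})$ on $[0,b]$. So
\begin{equation}\label{near}
|k|^2\approx\alpha^2|x-x_*|/\ell\qquad\text{for }x\in J,\ |x-x_*|\ge\sigma,
\end{equation}
and Lemma~\ref{lem:Ric} applies at these points with $\theta=1$ and $d=|x-x_*|$. On $[x_1,\infty)$ we also have $|\zeta-k_0^2|\ls a(1+\beta)$ and $k_0^2\gs\alpha a\eta$. Since $h\eta^{-3/2}\to0$, these facts and the proof of Lemma~\ref{lem:right} give (a).

Let $J_R:=[x_*-R\sigma,x_*+R\sigma]$. By \eqref{near} and \eqref{eps.far},
\begin{equation}\label{eps.R}
\int_{[0,b]\setminus J_R}|\eps|\ls R^{-3/2}+o(1).
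\end{equation}
Fix a large $R$. Put $\hat k:=|k|+1/\sigma\ls\alpha$ and $[u]:=\hat k^{1/2}|u|+\hat k^{-1/2}|u'|$. Outside $J_R$ we have $[u]\approx|z_+|+|z_-|$. On $J_R$ we have $|\zeta|\ls\sigma^{-2}$, so $[u]$ changes there by a bounded factor, by Gronwall's inequality. With Lemma~\ref{lem:LG}, every solution therefore satisfies
\[
[u](x)\ls[u](x_1)e^{\int_x^{x_1}\Im k},\qquad0\le x\le x_1.
\]
For $u_0$, the boundary condition gives $|z_+(0)|=(1+o(1))|z_-(0)|$. As $R$ is large, Lemma~\ref{lem:LG} gives $[u_0](x)\approx|z_-(0)|e^{\int_0^x\Im k}$ to the left of $J_R$. This extends up to $x_1$, because $\int_{x_*-R\sigma}^{x_1}\Im k\ls1+\tau\eta^{1/2}$. If $[u_0](x_1)\approx1$ and $u$ is as in (c), we obtain on $[0,x_1]$
\begin{equation}\label{env}
|Du_0(x)|\ls\alpha\hat k^{-\frac12}e^{-\int_x^{x_1}\Im k},\qquad|Du(x)|\ls\alpha\hat k^{-\frac12}e^{\int_x^{x_1}\Im k}.
\end{equation}

Split $(0,x_1)$ at $x_2:=x_0-\eta\ell$. By \eqref{near}, $\int_{x_2}^{x_1}\hat k^{-1}\ls\ell\eta^{1/2}/\alpha$. On $(0,x_2)$ we have $\Re\zeta<0$, so $\Im k\approx\hat k\gs\alpha\eta^{1/2}$. Hence $\|Du_0\|^2_{(0,x_1)}\ls\alpha\ell\eta^{1/2}+1/\eta$. In (c), the block $x,y<x_2$ has norm $\BigO(1/\eta)$ by Young's inequality. The block $x,y>x_2$ has Hilbert--Schmidt norm $\BigO(\alpha\ell\eta^{1/2})$. The Hilbert--Schmidt norms of the mixed blocks are bounded by the geometric mean of these two quantities. Since $1/\eta\ls\alpha\ell\eta^{1/2}$, the bounds in (b) and (c) follow.

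Finally, \eqref{flux} gives
\[
|\Im(u_0'\bar u_0)(x_1)|\le2\alpha\beta\|u_0\|^2_{(0,x_1)}\ls\tau\eta^{1/2}\to0.
\]
By (a) and \eqref{z.def}, $\Im(u_0'\bar u_0)=|z_+|^2-|z_-|^2+o(1)$ at $x_1$. This completes the proof of (b).
\end{proof}

We can now solve the problem on the half-line, see Remark~\ref{rem:half}.

\begin{lemma}\label{lem:half}
Let $\beta\le\alpha$. Then $\varrho_+=(1+o(1))\mu_++\BigO(\kappa)$. If $\tau=\BigO(1)$, then $\varrho_+=(1+o(1))\mu_+$.
\end{lemma}

\begin{proof}
By \eqref{L}, $\kappa\ell\gs\alpha^{-C}$. So if $\tau\ge C_1\log\alpha$ with a large fixed $C_1$, both $\varrho_+$ and $\mu_+$ are $\BigO(\kappa)$, by \eqref{pm} and Lemma~\ref{lem:A}. Two cases remain, and in both $|\la|/\alpha\to1$.

\emph{Case 1: $\tau\to\infty$ and $\tau\le C_1\log\alpha$.} We use Lemma~\ref{lem:turn} with $\eta=\tau^{-3}$, and \eqref{wr2} with $y_1=x_1$. On $(0,b)$, $\gamma$ is a multiple of $u_0$. By \eqref{k.eps} and part (a),
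\[
\int_{x_1}^b\Im k=S/2+\BigO(\tau\alpha^{-1/2}+\tau\eta^{1/2})=S/2+o(1).
\]
Part (b), Lemma~\ref{lem:LG} and \eqref{gamma.z} show that both amplitudes of $\gamma$ at $x_1$ have modulus $(1+o(1))|\la|^{1/2}e^{-S/2}$. By (a), so does $k^{1/2}g$. Since $\gamma'-m_1\gamma=2\ii k^{1/2}z_+$, we get
\[
|(\gamma'g-\gamma g')(x_1)|=(2+o(1))|\la|e^{-S}.
\]
On $(x_1,b-\delta)$ we have $|r_n|\ls\eta^{-C}|\la|\kappa$ and $|\gamma g|\ls\eta^{-1/2}e^{-c\tau}$. The integral in \eqref{wr2} is thus $\BigO(|\la|\kappa w\tau^Ce^{-c\tau})$. By \eqref{half},
\[
\varrho_+=(1+o(1))\frac{e^{-S}}{\sqrt\pi w}+\BigO(\kappa),
\]
and we conclude with Lemma~\ref{lem:A}.

\emph{Case 2: $\tau=\BigO(1)$.} Take $\eta=1/\log\alpha$. By Lemmas~\ref{lem:LG}, \ref{lem:right} and \ref{lem:turn}, there are a real constant $\phi_0$ and normalizations of $u_0$, $u_\infty$ with the following property. With $\phi(x):=\phi_0+\int_{x_1}^xk$, uniformly on $[x_1,\infty)$,
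\begin{equation}\label{amp}
\begin{aligned}
(z_+,z_-)&=(e^{\ii\phi},e^{-\ii\phi})+o(|e^{\ii\phi}|)&&\text{for }u_0,\\
(z_+,z_-)&=(0,e^{-\ii\phi})+o(|e^{-\ii\phi}|)&&\text{for }u_\infty.
\end{aligned}
\end{equation}
Here we used that $\Im\phi\le\int_{x_1}^b\Im k\ls1$. In particular, $W:=u_0'u_\infty-u_0u_\infty'=2\ii+o(1)$.

For $F$ as in \eqref{F.rep}, differentiation of the Green function gives
\[
DT_+^{-1}F=K(F_1,F_2)^t+(F_1,0)^t.
\]
The integral operator $K$ has the kernel $K(x,y)=W^{-1}Du_\infty(x)Du_0(y)^t$ for $y<x$, and $K(x,y)=K(y,x)^t$ for $y>x$. Thus $\|T_+^{-1}\|=\|K\|+\BigO(1)$. Since $\|A^{-1}\|\approx1/\beta$ and $\alpha/\beta\to\infty$, it suffices to prove
\begin{equation}\label{goal}
\|K\|=\alpha\|A^{-1}\|+o(\alpha/\beta).
\end{equation}

On $(x_1,\infty)$ we pass unitarily to the variable $s\in(s_1,\infty)$, where $s_1:=s(x_1)\ls\ell\eta^{1/2}$. This divides functions by $(a/k_0)^{1/2}$. Put
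\[
\vartheta:=\Re\phi,\qquad\tilde\Phi:=-\Im\phi,\qquad P:=e^{-\ii\vartheta}(2\alpha a)^{-\frac12}(-\ii k_0,\alpha)^t.
\]
Note that $P$ is a unit vector. By Lemma~\ref{lem:turn}(a) and $|\omega-\alpha|=o((\alpha a)^{1/2})$, \eqref{amp} becomes
\[
Du_0=\sqrt{2\alpha}\,\big(e^{\tilde\Phi}\bar P+e^{-\tilde\Phi}P+o(e^{\tilde\Phi})\big),\qquad
Du_\infty=\sqrt{2\alpha}\,e^{-\tilde\Phi}(P+o(1)).
\]
By \eqref{k.eps}, ${\rm d}\tilde\Phi/{\rm d}s=(1+o(1))\beta V$. Also $\tilde\Phi(s_1)=0$ and $\Phi(s_1)=o(1)$. In view of \eqref{Phi}, $\|Du_\infty\|^2_{(x_1,\infty)}\ls\alpha/\beta$. By Lemma~\ref{lem:turn}(b) and (c), the part of $K$ with $\min\{x,y\}<x_1$ therefore has norm
\[
\BigO\big(\alpha\ell\eta^{1/2}+\alpha(\ell\eta^{1/2}/\beta)^{1/2}\big)=o(\alpha/\beta).
\]
For $s_1<t<s$, we use \eqref{Phi} again to replace $\tilde\Phi$ by $\Phi$, and obtain
\[
\frac{K(s,t)}{-\ii\alpha}=P(s)\big(e^{-\Phi(s)+\Phi(t)}\bar P(t)+e^{-\Phi(s)-\Phi(t)}P(t)\big)^t+o(e^{-\beta(s-t)/4}).
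\]
Define $\mathcal J:L^2(\R)\to L^2((s_1,\infty);\C^2)$ by $\mathcal Jf(s):=f(s)P(s)+f(-s)\bar P(s)$. Then $\|\mathcal J\|\le\sqrt2$. Since $\Phi$ is odd, the main term above and its transpose form exactly the kernel of $\mathcal JA^{-1}\mathcal J^*$. Hence
\[
\|K\|=\alpha\|\mathcal JA^{-1}\mathcal J^*\|+o(\alpha/\beta).
\]

It remains to remove $\mathcal J$. As $P^tP=-Ve^{-2\ii\vartheta}$,
\[
\|\mathcal Jf\|^2=\|f\|^2-\|f\|^2_{(-s_1,s_1)}-2\Re\int_{s_1}^\infty Ve^{-2\ii\vartheta}f(s)\overline{f(-s)}\dd s.
\]
Let $f$ be the image of a unit vector under $A^{-1}$ or $(A^*)^{-1}$. Then $\|f\|\ls1/\beta$, $\|f'\|\ls1$ and $\sup|f|^2\ls1/\beta$. So the second term is $\BigO(s_1/\beta)=o(\beta^{-2})$. In the third term we integrate by parts. The function $B:=V/({\rm d}\vartheta/{\rm d}s)=(a-\alpha)/(k_0\Re k)$ satisfies
\[
|B|\ls\frac1{\alpha\eta},\qquad\Big|\frac{{\rm d}B}{{\rm d}s}\Big|\ls\frac{k_0}{a}\,\frac1{\alpha\eta^2L}\ls\frac h{\eta^2},
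\]
by $k_0^2\gs\alpha a\eta$ and \eqref{L}. The third term is therefore $\BigO((\alpha\eta\beta)^{-1}+h\eta^{-2}\beta^{-2})=o(\beta^{-2})$. Up to errors $o(1/\beta)$, we conclude that
\[
\|\mathcal JA^{-1}\mathcal J^*\|=\|A^{-1}\mathcal J^*\|=\|\mathcal J(A^*)^{-1}\|=\|A^{-1}\|.
\]
This proves \eqref{goal}.
\end{proof}

The last lemma joins the two half-lines.

\begin{lemma}\label{lem:glue}
Let $\beta\le\alpha$ and take the Dirichlet condition in $T_\pm$. Then
\[
\varrho(\la)=(1+o(1))\min\{\varrho_+,\varrho_-\}+\BigO(\alpha e^{-\alpha}).
\]
\end{lemma}

\begin{proof}
On $[-1,1]$ we have $k=\beta+\ii\alpha+\BigO(1)$. Let $g_0\in\cD$ vanish for $|x|\ge1$, solve \eqref{ode} for $0<|x|<1$, and satisfy $g_0(0)=1$. By Lemma~\ref{lem:LG} and \eqref{eps.far}, $g_0$ exists, $|g_0|+|g_0'|/\alpha\ls e^{-\alpha|x|}$, and $\ft(g_0,g_0)=-(2\ii+o(1))k(0)$. So $\|g_0\|_\la^2\ls\alpha\approx|\ft(g_0,g_0)|$.

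For $u\in\cD$ write $u^\circ:=u-u(0)g_0$, and consider the form
\[
\hat\ft(u,\phi):=\ft(u^\circ,\phi^\circ)+u(0)\phi(0)\ft(g_0,g_0).
\]
The inverse of the associated map $\hat T$ differs from $T_+^{-1}\oplus T_-^{-1}$ by $F\mapsto F(g_0)g_0/\ft(g_0,g_0)$. Hence $\|\hat T^{-1}\|=\max_\pm\|T_\pm^{-1}\|+\BigO(1)$, and this maximum tends to infinity by \eqref{pm}. Next,
\[
\ft(g_0,\phi^\circ)=g_0'(1-0)\phi(1)-g_0'(-1+0)\phi(-1),\qquad\sup|\phi|\ls\alpha^{-\frac12}\|\phi\|_\la.
\]
Thus $|(\ft-\hat\ft)(u,\phi)|\ls e^{-\alpha}\|u\|_\la\|\phi\|_\la$. The claim follows from \eqref{T.inf} and \eqref{rho.T}.
\end{proof}

\subsection{The proof of the main Theorem~\ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $\beta\le\alpha$, combine Lemmas~\ref{lem:half} and \ref{lem:glue}, noting that $\kappa_\pm\gs\alpha^{-C}$.

Let $\beta>\alpha$ and $S_0:=\int_{b_-}^{b_+}(\alpha-a)$. Then $S_0\gs\tau_\pm\gs\alpha^{3/4}$ and $\alpha^{-C}\ls w_\pm\ls\alpha^C$. Fix a large $N$. If $\beta\le\alpha^N$, then $\mu=\BigO(\kappa)$, and $\varrho=\BigO(\kappa)$ by Theorem~\ref{thm:gen}(i).

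Let $\beta>\alpha^N$. The interval $J:=[b_-,b_+]$ has length $\BigO(\alpha^C)$. On $J$ we have $k=\beta(1+\BigO(\alpha/\beta))$, and Lemma~\ref{lem:Ric} applies with $\theta=\alpha/|\la|$ and $d=\alpha^{-1/4}$. As $N$ is large,
\[
\int_J\Im k=S_0+o(1),\qquad\int_J(|\eps|+|m_n-m_1|)=o(1),\qquad\sup_J|r_n|\ls\alpha^C|\la|^{-n}.
\]
At $b_-$ the amplitudes of $\gamma$ satisfy $z_+=-z_-$, so $\gamma'(b_-+0)=-2\ii k^{1/2}z_-(b_-)$. Lemma~\ref{lem:LG} gives $|\gamma(x)|+|g(x)|\ls e^{-\int_x^b\Im k}$ on $J$ and
\[
|\ft(\gamma_+,\gamma_-)|=|\gamma'(b_-+0)|=(2+o(1))|\la|e^{-S_0}.
\]
Since $w_\pm=(1+o(1))|a'(b_\pm)|^{-1/2}$, this means that $|\cM_{+-}|=(1+o(1))\mu$. Formula \eqref{wr2} with $y_1=b_-$ yields
\[
|\ft(\gamma,\gamma)|\ls|\la|e^{-2S_0}+\alpha^C|\la|^{-n}e^{-c\tau}+|\la|\kappa w.
\]
The second term is dominated by the third, which equals $\alpha w\ell^{-n-1}|\la|^{-n}$. Thus $\cM_{\pm\pm}=o(\mu)+\BigO(\kappa_\pm)$. The singular values of $\cM$ differ from $|\cM_{+-}|$ by at most $\max_\pm|\cM_{\pm\pm}|$, so Theorem~\ref{thm:gen}(ii) gives \eqref{main}.
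\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
We have $a(b_\pm)/|a'(b_\pm)|\approx\ell_\pm$. Theorem~\ref{thm:gen}(i) and \eqref{sizes} give $\varrho\ls1/\ell_{\max}$ for all $\beta$. For $\beta=1/\ell_{\max}$ both $\tau_\pm$ are bounded, and Lemmas~\ref{lem:A}, \ref{lem:half} and \ref{lem:glue} give $\varrho\approx\beta$.
\end{proof}

\subsection{Examples}

\begin{example}[Exponential damping]
For $a=\cosh x$ and $q=0$ we have $\ell_\pm=1$. The resolvent norm stays bounded as $\alpha\to\infty$ on every horizontal line $\beta=\mathrm{const}>0$.
\end{example}

\begin{example}[Super-exponential dampings]
Let $q=0$ and $a=e^{|x|^p}$ for large $|x|$, with $p>1$. Then $b=(\log\alpha)^{1/p}$, $\ell=b^{1-p}$ and $\kappa\to0$. In \cite[Ex.~3.10]{AS}, divergence was obtained for $\beta\gs b^s$ with $s>p-1$. The substitution $v=a/\alpha$ gives
\[
S=(1+o(1))\frac{2\beta\ell}p\int_{1/2}^1\frac{(1-v)\dd v}{v\sqrt{2v-1}}=(\pi-2+o(1))\frac{\beta\ell}p.
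\]
By Lemma~\ref{lem:A}, $\mu\approx\beta(1+S)^{-1/2}e^{-S}$ for $\beta\le\alpha$. Hence the exact threshold is
\[
\beta_c=\frac{p(p-1)}{\pi-2}\,b^{p-1}\log b.
\]
For every $\epsilon>0$, the resolvent norm tends to infinity if $\beta\ge(1+\epsilon)\beta_c$. It tends to zero if $\beta\to\infty$ and $\beta\le(1-\epsilon)\beta_c$.
\end{example}

\section{Monomial dampings}\label{sec:mono}

Let $q=0$ and $a=|x|^p$ with $p\ge2$. Assumption~\ref{asm:2} holds with $n=1$ and $\ell=b$. Splitting into odd and even functions, we see from \eqref{rho.T} that $\varrho$ is asymptotic to the smaller of the Dirichlet and Neumann values of $\varrho_+$. In \eqref{half},
\begin{equation}\label{M.W}
\ft(\gamma,\gamma)=\frac{W}{u_0(b)u_\infty(b)},\qquad W=(u_0'u_\infty-u_0u_\infty')(0).
\end{equation}
We compute the three factors with relative errors $o(1)$. Put $\Psi:=\int_0^b\Im k$.

\subsection{Technical lemmas}

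\begin{lemma}\label{lem:u0}
Let $\beta b\to\infty$ and normalize $u_0$ by $z_-(0)=1$. Then $|u_0(b)|=(1+o(1))|\la|^{-1/2}e^\Psi$.
\end{lemma}

\begin{proof}
Let $Z(x):=z_-(x)e^{\ii\int_0^xk}$. By \eqref{gamma.z}, it suffices to show that $Z(b)\to1$. Since $|z_+(0)|=1$, this follows from Lemma~\ref{lem:LG} whenever $\int_0^b|\eps|\to0$. For $\beta\gs\alpha$, that is the case by \eqref{eps.far}.

Let $\beta=o(\alpha)$ and let $x_*>0$ be the zero of $\Re\zeta$. Then $|\zeta|\approx\alpha^2(|x-x_*|/b+\beta/\alpha)$ on $[0,b]$. So $\int_0^b|\eps|\ls h(\alpha/\beta)^{3/2}$, and only the case $\beta=\BigO(\alpha h^{2/3})$ remains.

In this case put $x=x_*+\sigma t$ with $\sigma:=(\Re\zeta'(x_*))^{-1/3}\approx bh^{2/3}$. Along a subsequence, $\sigma^2\zeta\to t+\ii Y$ in $C^2_{\rm loc}$ for some $Y\ge0$. A multiple of $u_0$ then converges in $C^1_{\rm loc}$ to a solution $f\ne0$ of $f''+(t+\ii Y)f=0$. The bound \eqref{eps.R} holds again. So Lemma~\ref{lem:LG} gives
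\[
|Z-1|+|z_+/z_-|\ls R^{-3/2}+o(1)\qquad\text{at }t=-R.
\]
Hence $z_+/z_-\to0$ as $t\to-\infty$ for $f$, which means that $f$ is a multiple of $\Ai(-t-\ii Y)$. By the standard asymptotics of $\Ai$ and $\Ai'$ \cite[Ch.~11, \S1]{Olv}, this Airy function satisfies $z_+=\BigO(z_-)$ and
\[
z_-(t)\exp\big(\tfrac{2\ii}3(t+\ii Y)^{3/2}\big)\to\frac{e^{\ii\pi/4}}{2\sqrt\pi}
\]
both as $t\to-\infty$ and as $t\to+\infty$. Thus the ratio of the values of $Z$ at $t=\pm R$ tends to $1$ if first $\alpha\to\infty$ and then $R\to\infty$. Between $t=R$ and $x=b$, Lemma~\ref{lem:LG} shows that $Z$ changes by a factor $1+\BigO(R^{-3/2})+o(1)$. Letting $R\to\infty$ finishes the proof.
\end{proof}

Put $x_\la:=(-\la/2)^{1/p}$, $\Lambda:=-\ii\la x_\la$ and $z:=x/x_\la$. Then $\Re\Lambda>0$, $\Theta=\Lambda\int_0^1\sqrt{1-t^p}\dd t$, and \eqref{ode} becomes
\[
U''=\Lambda^2(z^p-1)U.
\]
Let $\Sigma(z):=\int_1^z\sqrt{t^p-1}\dd t$. For fixed $\Lambda$, the Liouville--Green theorem \cite[Ch.~6, \S11]{Olv} provides a solution with
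\begin{equation}\label{U.inf}
U(z)=(1+o(1))(z^p-1)^{-\frac14}e^{-\Lambda\Sigma(z)},\qquad z\to\infty,
\end{equation}
in closed subsectors of $|\arg\Lambda+(1+p/2)\arg z|<\pi/2$, with branches continued from $z>1$. This sector contains the ray $z>0$. It also contains the ray $x>0$, on which the expression inside the modulus equals $\frac12\arg\la$. We may therefore take $u_\infty(x)=U(x/x_\la)$.

\begin{lemma}\label{lem:U}
The values $U(0)$ and $U'(0)$ are holomorphic in $\Lambda$ for $\Re\Lambda>0$. As $|\Lambda|\to\infty$ in this half-plane,
\[
\big|U(0)-2\cos(\Theta-\tfrac\pi4)\big|+\big|\Lambda^{-1}U'(0)-2\sin(\Theta-\tfrac\pi4)\big|\ls|\Lambda|^{-1}e^{|\Im\Theta|}.
\]
\end{lemma}

\begin{proof}
We use Langer's transformation on $z\ge0$. Let $y(z)$ be the increasing $C^3$ function with $y(1)=0$ and $yy'^2=z^p-1$. Then $f=y'^{1/2}U$ solves $f_{yy}=(\Lambda^2y+\psi)f$. The function $\psi$ is independent of $\Lambda$, continuous on $[y(0),\infty)$, and $\BigO(y^{-2})$ at infinity.

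By conjugation we may assume that $\Im\Lambda\ge0$. Let $X:=\Lambda^{2/3}y$. Let $\mathcal E(y):=\exp(-\frac23y^{3/2}\Re\Lambda)$ for $y\ge0$ and $\mathcal E(y):=\exp(\frac23|y|^{3/2}\Im\Lambda)$ for $y<0$. This weight is non-increasing. For $j=0,1$, the Airy asymptotics give
\[
|\Ai^{(j)}(X)|\ls(1+|X|)^{\frac j2-\frac14}\mathcal E(y),\qquad
|\Ai^{(j)}(e^{2\pi\ii/3}X)|\ls(1+|X|)^{\frac j2-\frac14}/\mathcal E(y).
\]
The Wronskian of these two solutions of $f_{yy}=\Lambda^2yf$ has modulus $\approx|\Lambda|^{2/3}$. Variation of constants from $+\infty$ leads to a Volterra equation. In the supremum norm with weight $(1+|X|)^{1/4}/\mathcal E$, its integral operator has norm at most
\[
C|\Lambda|^{-\frac23}\int|\psi|(1+|X|)^{-\frac12}\dd y\ls|\Lambda|^{-1}\int|\psi||y|^{-\frac12}\dd y\ls|\Lambda|^{-1}.
\]
We obtain a solution $f_0$ with $f_0/\Ai(X)\to1$ as $y\to\infty$ and
\[
|\partial_X^j(f_0-\Ai(X))|\ls|\Lambda|^{-1}(1+|X|)^{\frac j2-\frac14}\mathcal E(y),\qquad j=0,1.
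\]
The Volterra series converges locally uniformly in $\Lambda$ and its terms are holomorphic. Comparison with \eqref{U.inf} shows that $U=2\sqrt\pi\Lambda^{1/6}y'^{-1/2}f_0$. At $z=0$ we have $|y|y'^2=1$, $|\arg(-X)|\le\pi/3$ and $\frac23(-X)^{3/2}=\Theta$. The claim follows from the oscillatory asymptotics of $\Ai$ and $\Ai'$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:intro}}

\begin{proof}[Proof of Theorem~\ref{thm:intro}]
(i) On the ray $x>0$ we have $\Im z^p>0$, so $k=-\ii\la\sqrt{1-z^p}$ and $\sqrt{1-z^p}=-\ii\sqrt{z^p-1}$. Hence
\begin{equation}\label{action}
\ii\int_0^xk=\ii\Theta+\Lambda\Sigma(z).
\end{equation}
We compare \eqref{U.inf} with Lemma~\ref{lem:right} as $x\to\infty$. Since $k(b)=|\la|$, this gives
\[
|u_\infty(b)|=(1+o(1))e^{\Psi-\Im\Theta}.
\]
Normalize $u_0$ as in Lemma~\ref{lem:u0}. Then $|W|=2|\la|^{1/2}|U(0)|$ in the Dirichlet case and $|W|=2|\la|^{1/2}|U'(0)/\Lambda|$ in the Neumann case. By \eqref{half} and \eqref{M.W},
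\begin{equation}\label{rho.U}
\varrho(\la)=(1+o(1))\frac{e^{-2\Psi+\Im\Theta}}{\sqrt\pi w}\min\{|U(0)|,|U'(0)/\Lambda|\}.
\end{equation}

The eigenvalues of $G$ in the open second quadrant correspond to the zeros of $U(0)U'(0)$. At such a zero, $\int_0^\infty(|U'|^2+\Lambda^2(z^p-1)|U|^2)\dd z=0$. So $\Lambda^2$ is real and $\Theta>0$. By Lemma~\ref{lem:U} and Rouch\'e's theorem, the large zeros are simple and are given by $\Theta_j=\pi/4+j\pi/2+\BigO(1/j)$. They belong alternately to the two factors. Let $\Theta_*=\Theta(\la_*)$ be the zero closest to $\Theta$. Then
\[
\min\{|U(0)|,|U'(0)/\Lambda|\}=(2+o(1))|\sin(\Theta-\Theta_*)|.
\]
For $|\Theta-\Theta_*|\ge1/4$ this follows directly from Lemma~\ref{lem:U}. For $|\Theta-\Theta_*|<1/4$, divide the factor that vanishes at $\Theta_*$ by $\sin(\Theta-\Theta_*)$. The quotient is holomorphic in this disc and equals $\pm2+o(1)$ on its boundary, hence also inside. Finally,
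\[
2e^{\Im\Theta}|\sin(\Theta-\Theta_*)|=|1-e^{-2\ii(\Theta-\Theta_*)}|,\qquad w^2=\frac{|\la|b}{p\alpha\beta},
\]
so \eqref{rho.U} is \eqref{mono}.

(ii) Scaling $s$ by $b$ gives $\|A^{-1}\|=bF_p(\beta b)$. Apply Lemma~\ref{lem:half} with both boundary conditions.

(iii) By Lemma~\ref{lem:A}, $F_p(t)\approx1/t$ for bounded $t$, and $F_p(t)\to\infty$ as $t\to\infty$. So $c_p>0$. If $\beta b\to\infty$, then $b\varrho\to0$ by Theorem~\ref{thm:gen}(i). Together with (ii), this gives the infimum.

If $\beta b/\log\alpha\to\infty$, then $\tau/\log\alpha\to\infty$. Since $a$ is smooth near $b$, \eqref{pm} holds with every $n$, so $\varrho=\BigO(\alpha^{-N})$ for all $N$. If $\log(1/\beta)/\log\alpha\to\infty$, the same follows from (ii), which gives $\varrho\approx\beta$.

Conversely, suppose that $\alpha^{-C}\le\beta\le Cb^{-1}\log\alpha$ along a subsequence. If $\beta b$ is bounded, then again $\varrho\approx\beta$. Let $\beta b\to\infty$. By \eqref{action},
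\[
\Psi-\Im\Theta=-\Re(\Lambda\Sigma(b/x_\la)).
\]
The right side is $\alpha b$ times a function of $\beta/\alpha$ which is smooth near $0$ and vanishes at $0$. It is therefore $\BigO(\beta b)=\BigO(\log\alpha)$. As $\Im\Theta\to+\infty$ and $w\ls b$, \eqref{mono} shows that the resolvent norm is bounded by a power of $\alpha$.
\end{proof}

\begin{remark}\label{rem:ray}
The functions $\Psi$ and $\Theta$ are homogeneous of degree $1+1/p$ in $\la$. On a ray in the open second quadrant, \eqref{mono} gives
\[
\|(G-\la)^{-1}\|\gs w\exp\big(2\Psi-2\max\{\Im\Theta,0\}\big),
\]
with $\approx$ unless $\Im\Theta=0$. The exponent is a positive multiple of $|\la|^{1+1/p}$. For $\Im\Theta\le0$ this holds because $\Psi>0$. For $\Im\Theta>0$, a non-positive exponent would contradict Theorem~\ref{thm:intro}(iii).
\end{remark}

\end{document}
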